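\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Rem}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}

\title{A short proof of a saturation criterion for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the saturation criterion of Grazian and Henke for fusion systems with an invariant saturated subsystem. The proof uses little beyond Sylow's Theorem. In particular, it does not rely on the saturation theorem of Broto, Castellana, Grodal, Levi and Oliver or on the lemmas behind it, and that theorem is obtained as a special case. As an application, we reprove the theorem of Grazian and Henke on cr-complete kernels of localities.
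\end{abstract}

\maketitle

\section{Introduction}

It is rarely practical to check the saturation axioms of a fusion system on all subgroups, so one looks for small collections of subgroups on which they can be tested. The basic result of this kind is due to Broto, Castellana, Grodal, Levi and Oliver \cite[Theorem~2.2]{BCGLO}; for centric subgroups see also Puig \cite[Chapter~3]{Puig}. In extension problems, however, one often controls only the overgroups of the centric radical subgroups of a subsystem. Building on work of Oliver \cite{Oliver}, Grazian and Henke \cite{GH} showed that this is enough, and they applied their criterion to kernels of localities. In this paper we prove both saturation criteria together by one short argument.

\smallskip

\textbf{Until the end of the introduction, $\F$ denotes a fusion system over a finite $p$-group $S$.}

\smallskip

Our terminology is that of \cite[Part~I]{AKO} and \cite{GH}. Maps act on the right and are composed from left to right.

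\begin{defn}
For $P\leq S$ set
\[P^*:=\{x\in N_S(P)\colon c_x|_P\in O_p(\Aut_\F(P))\}.\]
\begin{itemize}
\item $P$ is \emph{$\F$-critical} if $Q^*=Q$ for all $Q\in P^\F$.
\item $P$ is \emph{centric radical} if it is $\F$-centric and $O_p(N_\F(Q))=Q$ for all fully normalized $Q\in P^\F$. These subgroups form the set $\F^{cr}$.
\end{itemize}
\end{defn}

Both notions are those of \cite{GH}: the equation $Q^*=Q$ says that $C_S(Q)\leq Q$ and $\Out_S(Q)\cap O_p(\Out_\F(Q))=1$. For saturated systems, both agree with the usual notion of a centric radical subgroup.

\subsection{The saturation criterion}

A subgroup of $S$ \emph{respects saturation} if one of its $\F$-conjugates is fully automized and receptive. So $\F$ is saturated precisely when all subgroups of $S$ respect saturation.

\begin{defn}
Suppose $\Delta$ is a set of subgroups of $S$ closed under $\F$-conjugacy.
\begin{itemize}
\item $\F$ is \emph{$\Delta$-saturated} if all members of $\Delta$ respect saturation.
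\item $\F$ is \emph{$\Delta$-generated} if restrictions of $\F$-morphisms between members of $\Delta$ yield all of $\F$ under composition.
\item $\Delta$ is \emph{$\F$-closed} if it contains all overgroups in $S$ of its members.
\end{itemize}
\end{defn}

The criterion from \cite[Section~1.1]{GH} reads as follows.

\begin{Th}[Grazian--Henke]\label{T:Main}
Assume that $\F$ is $\Delta$-generated and $\Delta$-saturated, where $\Delta$ is $\F$-closed. If $\Delta$ contains $\E^{cr}$ for some saturated $\F$-invariant subsystem $\E$, then $\F$ is saturated.
\end{Th}

Our argument gives slightly more.

\begin{Th}\label{T:General}
Let $\E$ be a saturated $\F$-invariant subsystem over $T\leq S$. Assume that $\F$ is $\Delta$-generated and $\Delta$-saturated, where $\Delta$ is closed under $\F$-conjugacy. If $\Delta$ contains every $\F$-critical subgroup $P$ for which $P\cap T$ is $\E$-critical, then $\F$ is saturated.
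\end{Th}

The case $T=1$ of Theorem~\ref{T:General} is \cite[Theorem~2.2]{BCGLO}.

\begin{Rem}
The proof of Theorem~\ref{T:Main} in \cite{GH} depends on \cite[Lemmas~2.3--2.5]{BCGLO}, and also on a statement from inside the proof of one of those lemmas. There, for a maximal counterexample $P$, one first moves the normalizers of the conjugates of $P$ into $N_S(P)$. One then shows that $N_\F(P)$ inherits suitable generation and saturation properties, proves saturation for $N_\F(P)$, and transfers the result back to $\F$.

The new point here is Step~1 in the proof of Proposition~\ref{P:Key}. It is a single induction which moves the normalizers and, at the same time, extends the automorphisms of $P$ to $P^*$. The passage to $N_\F(P)$ and back, and the reformulations of the axioms that go with it, are then no longer needed.

Several other ingredients have earlier sources. The subgroup $P^*$, the use of Sylow's Theorem on pairs of subgroups, and the descent from $P^*$ to $P$ come from \cite[Section~2]{BCGLO}. Lemma~\ref{L:Intersection} condenses \cite[Lemma~2.10]{GH} and Step~3 of the proof of \cite[Theorem~2.11]{GH}. That step, like the idea of inducting first on $|P\cap T|$, is part of an argument which goes back to the proof of \cite[Theorem~9]{Oliver}. Everything we use from these sources is proved below.
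\end{Rem}

\subsection{Localities with kernels}

Let $(\L,\Delta,S)$ be a locality in the sense of Chermak \cite{Chermak}. It is \emph{cr-complete} if $\F_S(\L)^{cr}\subseteq\Delta$. A partial normal subgroup $\N$ is a \emph{kernel} if $\Gamma:=\{P\cap\N\colon P\in\Delta\}$ is contained in $\Delta$. In that case $(\N,\Gamma,S\cap\N)$ is a locality, which is also referred to as a kernel. We recover the following application of Theorem~\ref{T:Main} from \cite[Section~1.2]{GH}.

\begin{Th}[Grazian--Henke]\label{T:Kernel}
Suppose a locality $(\L,\Delta,S)$ has a kernel $(\N,\Gamma,T)$. If one of these two localities is cr-complete, then so is the other, and $\F_T(\N)$ is normal in $\F_S(\L)$.
\end{Th}

In \cite{GH}, normality is obtained by restricting $\L$ and passing to a quotient whose kernel is a linking locality. We use a Frattini argument in the finite group $N_\L(T)$ instead.

\subsubsection*{Organization of the paper}
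Section~\ref{S:Saturation} contains the complete proofs of Theorems~\ref{T:Main} and~\ref{T:General}. Localities appear only in Section~\ref{S:Kernels}, where Theorem~\ref{T:Kernel} is deduced.

\section{Proving the criterion}\label{S:Saturation}

\textbf{In this section $\F$ is a fusion system over $S$, not assumed to be saturated.}

\smallskip

For an $\F$-isomorphism $\phi\colon Q\to P$ and $K\leq\Aut(Q)$ write $K^\phi:=\phi^{-1}K\phi$, and let $N_\phi$ be the largest subgroup $X\leq N_S(Q)$ with $\Aut_X(Q)^\phi\leq\Aut_S(P)$. Recall that $P$ is \emph{receptive} if every such $\phi$ extends to $N_\phi$, and \emph{fully automized} if $\Aut_S(P)\in\Syl_p(\Aut_\F(P))$. Extensions are always understood to be morphisms in $\F$.

Note that $PC_S(P)\leq P^*\unlhd N_S(P)$. If $P\leq U\leq S$ and $\beta\in\Hom_\F(U,S)$, then $\Aut_\F(P)^\beta=\Aut_\F(P\beta)$, and so
\begin{equation}\label{E:Star}
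(U\cap P^*)\beta=U\beta\cap(P\beta)^*.
\end{equation}

\begin{lemma}\label{L:Basic}~
\begin{itemize}
\item[(a)] Suppose $P$ is fully normalized and respects saturation. Then $P$ is fully automized and receptive, and each $Q\in P^\F$ is mapped onto $P$ by an element of $\Hom_\F(N_S(Q),N_S(P))$. In particular, $P$ is $\F$-critical if $P^*=P$.
\item[(b)] Every $\F$-critical subgroup lies in $\F^{cr}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the standard fact \cite[Lemma~I.2.6(c)]{AKO}, with the last sentence following from \eqref{E:Star}. For (b), let $Q$ be conjugate to a critical subgroup and set $O:=O_p(N_\F(Q))$. Each element of $\Aut_\F(Q)$ extends to an automorphism of $O$, so $\Aut_O(Q)\unlhd\Aut_\F(Q)$. Hence $OC_S(Q)\leq Q^*=Q$.
\end{proof}

\begin{definition}
For $P\unlhd U\leq S$ set $N_S(U:P):=N_S(U)\cap N_S(P)$. Write $\Aut_\F(U:P)$ and $\Aut_S(U:P)$ for the stabilizers of $P$ in $\Aut_\F(U)$ and $\Aut_S(U)$. We call the pair $(U,P)$ \emph{full} if $U$ is receptive and $\Aut_S(U:P)\in\Syl_p(\Aut_\F(U:P))$.
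\end{definition}

Since normalizers grow in $p$-groups, $U<N_S(P)$ implies $U<N_S(U:P)$.

\begin{lemma}\label{L:Pairs}
Let $P\unlhd U\leq S$. In \textup{(a)} and \textup{(b)} suppose that $\alpha\in\Hom_\F(U,S)$ and that $(U\alpha,P\alpha)$ is full.
\begin{itemize}
\item[(a)] For some $\gamma\in\Aut_\F(U:P)$, the morphism $\gamma\alpha$ extends to $N_S(U:P)$.
\item[(b)] Let $X\leq N_S(U:P)$. If $X\leq P^*$, or if $\Aut_X(P)^\alpha\leq\Aut_{N_S(U\alpha:P\alpha)}(P\alpha)$, then $\alpha|_P$ extends to $UX$.
\item[(c)] If $U$ respects saturation, then $(U\tau,P\tau)$ is full for some morphism $\tau\in\Hom_\F(N_S(U:P),S)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a,b)} Set $B:=\Aut_\F(U:P)$ and $\Sigma:=\alpha\,\Aut_S(U\alpha:P\alpha)\,\alpha^{-1}\in\Syl_p(B)$. If $X\leq N_S(U:P)$ and $\gamma\in B$ satisfy $\Aut_X(U)^\gamma\leq\Sigma$, then $UX\leq N_{\gamma\alpha}$, so $\gamma\alpha$ extends to $UX$. Thus (a) holds by Sylow's Theorem.

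For (b), let $C$ be the kernel of the restriction map $B\to B|_P\leq\Aut_\F(P)$. Either hypothesis gives $\Aut_X(P)\leq\Sigma|_P$. In the first case this is because the normal $p$-subgroup $B|_P\cap O_p(\Aut_\F(P))$ of $B|_P$ lies in the Sylow $p$-subgroup $\Sigma|_P$. Hence $\Aut_X(U)\leq C\Sigma$. By Sylow's Theorem in $C\Sigma$, we can choose $\gamma$ in $C$, and then $(\gamma\alpha)|_P=\alpha|_P$.

\smallskip

\textbf{(c)} Choose $\alpha\in\Hom_\F(U,S)$ with $U\alpha$ fully automized and receptive. After composing $\alpha$ with an element of $\Aut_\F(U\alpha)$, we may assume that $\Aut_S(U\alpha)$ contains a Sylow $p$-subgroup of $\Aut_\F(U\alpha:P\alpha)$. Then $(U\alpha,P\alpha)$ is full, and we take for $\tau$ the extension given by (a).
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{P:Key}
Suppose $\F$ is $\Delta$-generated, where $\Delta$ is closed under $\F$-conjugacy. Let $P\leq S$ with $P\notin\Delta$, and assume that every subgroup of $S$ properly containing a conjugate of $P$ respects saturation. Then $P$ is $\F$-critical or respects saturation.
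\end{prop}

\begin{proof}
We may take $P$ to be fully normalized. Set $N:=N_S(P)$ and $R:=P^*$, so that $N=N_S(R:P)$. If $R>P$, then Lemma~\ref{L:Pairs}(c) gives $\tau\in\Hom_\F(N,S)$ with $(R\tau,P\tau)$ full. Here $N\tau=N_S(P\tau)$ as $P$ is fully normalized, and so $R\tau=(P\tau)^*$ by \eqref{E:Star}. Replacing $P$ by $P\tau$, we may therefore assume:
\begin{equation}\label{E:Full}
\text{if $R>P$, then $(R,P)$ is full.}
\end{equation}

Let $A\leq\Aut_\F(P)$ be the group of restrictions to $P$ of the elements of $\Aut_\F(R:P)$. By \eqref{E:Star},
\begin{equation}\label{E:A}
\text{if $R\leq U\leq N$ and $\gamma\in\Aut_\F(U:P)$, then $\gamma|_P\in A$.}
\end{equation}
Call $\iota\in\Hom_\F(P,S)$ \emph{reversible} if there is $\beta\in\Hom_\F(N_S(P\iota),N)$ with $P\iota\beta=P$ and $\iota\beta\in A$. The inclusion of $P$ is reversible. Moreover,
\begin{equation}\label{E:Left}
\text{if $a\in A$ and $\iota$ is reversible, then $a\iota$ is reversible.}
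\end{equation}

\smallskip

\noindent\emph{Step~1: If $\iota$ is reversible, $P\iota<U\leq N_S(P\iota)$ and $\alpha\in\Hom_\F(U,S)$, then $\iota\alpha$ is reversible.}

We use downward induction on $|U|$. With $\beta$ as in the definition, we have $\iota\alpha=(\iota\beta)(\beta^{-1}\alpha)$, where $\beta^{-1}\alpha$ is defined on $U\beta$ and $P<U\beta\leq N$. By \eqref{E:Left}, we may thus assume that $\iota$ is the inclusion. So $P<U\leq N$, and we must show that $\alpha|_P$ is reversible.

If $U\alpha=N_S(P\alpha)$, then $\alpha^{-1}$ shows this. So suppose $U\alpha<N_S(P\alpha)$. As $P$ is fully normalized, we also have $U<N$. Hence both $N_S(U:P)$ and $V:=N_S(U\alpha:P\alpha)$ have order greater than $|U|$. By Lemma~\ref{L:Pairs}(c), there is $\tau\in\Hom_\F(V,S)$ with $(U\alpha\tau,P\alpha\tau)$ full. If $(\alpha\tau)|_P$ is reversible, then so is $\alpha|_P$, by induction applied to $\tau^{-1}\colon V\tau\to S$. We may therefore replace $\alpha$ by $\alpha\tau$ and assume that $(U\alpha,P\alpha)$ is full. There are two cases.
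\begin{itemize}
\item If $R\not\leq U$, then $U<N_{UR}(U)=UN_R(U)\leq N$. By Lemma~\ref{L:Pairs}(b), $\alpha|_P$ extends to $UN_R(U)$. So it is reversible by induction.
\item If $R\leq U$, choose $\gamma$ as in Lemma~\ref{L:Pairs}(a). As $\gamma\alpha$ extends to $N_S(U:P)$, the map $(\gamma\alpha)|_P$ is reversible by induction. So $\alpha|_P$ is reversible by \eqref{E:A} and \eqref{E:Left}.
\end{itemize}

\smallskip

\noindent\emph{Step~2: Each $Q\in P^\F$ is mapped onto $P$ by some $\beta\in\Hom_\F(N_S(Q),N)$, and $A=\Aut_\F(P)$.}

Every $\iota\in\Hom_\F(P,S)$ is a composite of maps $\alpha|_Q$, where $Q\in P^\F$ and $\alpha$ is defined on some $W\in\Delta$ containing $Q$. As $Q\notin\Delta$, we have $Q<W$ and so $Q<N_W(Q)$. Starting from the inclusion and applying Step~1 to one factor at a time, we see that $\iota$ is reversible. This gives the first assertion. If $\iota\in\Aut_\F(P)$, then the corresponding map $\beta$ lies in $\Aut_\F(N:P)$. So $\beta|_P\in A$ by \eqref{E:A}, and hence $\iota\in A$.

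\smallskip

\noindent\emph{Step~3: If $P$ is not $\F$-critical, then $P$ is fully automized and receptive.}

Some $Q\in P^\F$ satisfies $Q^*>Q$. So $R>P$ by Step~2 and \eqref{E:Star}, and $(R,P)$ is full by \eqref{E:Full}. The restriction map $\Aut_\F(R:P)\to\Aut_\F(P)$ is onto by Step~2, and it takes the Sylow $p$-subgroup $\Aut_N(R)$ to $\Aut_S(P)$. Thus $P$ is fully automized.

Now let $\phi\colon Q\to P$ be any $\F$-isomorphism. Choose $\beta$ for $Q$ as in Step~2, and choose $\alpha\in\Aut_\F(R:P)$ extending $(\beta|_Q)^{-1}\phi$. The subgroup $X:=N_\phi\beta$ of $N=N_S(R:P)$ satisfies
\[\Aut_X(P)^\alpha=\Aut_{N_\phi}(Q)^\phi\leq\Aut_N(P).\]
By Lemma~\ref{L:Pairs}(b), $\alpha|_P$ extends to a morphism $\psi$ on $RX$. Then $(\beta|_{N_\phi})\psi$ extends $\phi$. So $P$ is receptive.
\end{proof}

Recall from \cite[Definition~I.6.1]{AKO} that a subsystem $\E$ over $T$ is \emph{$\F$-invariant} if $T$ is strongly closed, $\Aut_\F(T)$ preserves $\E$, and each $\F$-morphism between subgroups of $T$ is an $\E$-morphism followed by a restriction of an element of $\Aut_\F(T)$. In this case $\Aut_\E(Q)\unlhd\Aut_\F(Q)$ for all $Q\leq T$, and $P\phi\cap T=(P\cap T)\phi$ for all $P\leq S$ and $\phi\in\Hom_\F(P,S)$. The notation $Q^*$ continues to refer to $\F$, and we write $Q^*_\E$ for its analogue in $\E$.

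\begin{lemma}\label{L:Intersection}
Let $\E$ be a saturated $\F$-invariant subsystem over $T$, and let $P$ be $\F$-critical. Assume that all subgroups of $T$ of order greater than $|P\cap T|$ respect saturation in $\F$. Then some $\F$-conjugate of $P$ meets $T$ in an $\E$-critical subgroup.
\end{lemma}

\begin{proof}
Choose $P$ in its class so that $|N_T(P\cap T)|$ is maximal. Set $Q:=P\cap T$ and $U:=N_T(Q)$.

Suppose that $Q$ is not fully $\E$-normalized. Then $Q<T$, so $Q<U$ and $U$ respects saturation. As $N_S(U:Q)=N_S(Q)$, Lemma~\ref{L:Pairs}(c) gives a morphism $\tau$ on $N_S(Q)\geq P$ with $(U\tau,Q\tau)$ full. By Lemma~\ref{L:Basic}(a), there is $\rho\in\Hom_\E(U,T)$ with $Q\rho$ fully $\E$-normalized. Then $U\rho<N_T(Q\rho)$, so $V:=T\cap N_S(U\rho:Q\rho)$ has order greater than $|U|$. Lemma~\ref{L:Pairs}(a), applied to $\rho^{-1}\tau$, gives a morphism on $V$ taking $Q\rho$ to $Q\tau$. It embeds $V$ in $N_T(Q\tau)=N_T(P\tau\cap T)$, contrary to the choice of $P$. Hence $Q$ is fully $\E$-normalized.

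Set $D:=T\cap Q^*$ and suppose that $D>Q$. The $p$-group $P$ acts on $D/Q$, so there is $x\in D\setminus Q$ with $[P,x]\leq Q$. Then $x\in N_S(P)\setminus P$, and $c_x|_P$ lies in
\[K:=\{\gamma\in\Aut_\F(P)\colon [P,\gamma]\leq Q\text{ and }\gamma|_Q\in O_p(\Aut_\F(Q))\}\unlhd\Aut_\F(P).\]
The automorphisms of $P$ acting trivially on $Q$ and on $P/Q$ form a $p$-group \cite[Lemma~A.2]{AKO}, so $K$ is a $p$-group. This gives $x\in P^*=P$, a contradiction. Thus $D=Q$.

As $O_p(\Aut_\E(Q))\leq O_p(\Aut_\F(Q))$, we conclude that $Q^*_\E\leq D=Q$. So $Q$ is $\E$-critical by Lemma~\ref{L:Basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:General}]
Suppose $\F$ is not saturated. Among the subgroups which do not respect saturation, choose $P$ with $(|P\cap T|,|P|)$ lexicographically maximal. Then $P\notin\Delta$. By maximality, a subgroup respects saturation if it properly contains a conjugate of $P$, or if it lies in $T$ and has order greater than $|P\cap T|$. So $P$ is $\F$-critical by Proposition~\ref{P:Key}, and by Lemma~\ref{L:Intersection} some conjugate of $P$ meets $T$ in an $\E$-critical subgroup. That conjugate lies in $\Delta$ by hypothesis. Hence $P\in\Delta$, a contradiction.
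\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $\E$ be a system over $T$. If $P\cap T$ is $\E$-critical, then $P\cap T\in\E^{cr}\subseteq\Delta$ by Lemma~\ref{L:Basic}(b), and so $P\in\Delta$ because $\Delta$ is $\F$-closed. Thus Theorem~\ref{T:General} applies.
\end{proof}

\section{Localities with kernels}\label{S:Kernels}

\textbf{In this section $(\L,\Delta,S)$ is a locality and $\F:=\F_S(\L)$.}

\smallskip

Thus $\L$ is a finite partial group with maximal $p$-subgroup $S$, and $\Delta$ is a non-empty set of subgroups of $S$ closed under overgroups and $\L$-conjugates in $S$. A product $g_1\cdots g_k$ is defined exactly when there are $P_0,\dots,P_k\in\Delta$ with $P_{i-1}^{g_i}=P_i$ for all $i$. The system $\F$ is generated by the maps $c_g\colon S_g\to S$ with $g\in\L$, where $S_g$ consists of those $x\in S$ for which $x^g$ is defined and lies in $S$. We use the following basic facts from \cite[Sections~2 and~3]{Chermak}.
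\begin{itemize}
\item[(L1)] Each $S_g$ lies in $\Delta$. If $P\in\Delta$, then $N_\L(P)$ is a group, and $c_g$ is an isomorphism $N_\L(P)\to N_\L(P^g)$ whenever $P\leq S_g$. For $g_i$ and $P_i$ as above, $c_{g_1\cdots g_k}=c_{g_1}\cdots c_{g_k}$ on $N_\L(P_0)$.
\item[(L2)] Each member of $\Delta$ has a conjugate $P\leq S$ with $N_S(P)\in\Syl_p(N_\L(P))$.
\item[(L3)] If $\N\unlhd\L$ and $T=S\cap\N$, then $T$ is a maximal $p$-subgroup of $\N$. Each $g\in\L$ is a product $nf$ with $n\in\N$, $f\in N_\L(T)$, $S_g\leq S_n$ and $(S_g)^n\leq S_f$.
\end{itemize}
By (L1), every $\F$-morphism with domain in $\Delta$ is a restriction of some $c_g$. The next lemma is known (cf.\ \cite[Sections~2 and~3]{GH}); we include a proof.

\begin{lemma}\label{L:Complete}
The system $\F$ is $\Delta$-generated and $\Delta$-saturated. The locality is cr-complete if and only if $\Delta$ contains all $\F$-critical subgroups, and then $\F$ is saturated.
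\end{lemma}

\begin{proof}
Generation follows from (L1). A subgroup $P$ as in (L2) is fully automized. If $\phi=c_g\colon Q\to P$ is an isomorphism, then $(N_\phi)^g\leq N_S(P)C_\L(P)$. Sylow's Theorem gives $h\in C_\L(P)$ with $(N_\phi)^{gh}\leq S$, and $c_{gh}$ extends $\phi$. So $P$ is receptive, and $\F$ is $\Delta$-saturated.

If $\F^{cr}\subseteq\Delta$, then $\Delta$ contains all critical subgroups by Lemma~\ref{L:Basic}(b). Assume conversely that it contains them. Then $\F$ is saturated by Theorem~\ref{T:General} with $T=1$. It remains to show that each fully normalized $P\in\F^{cr}$ is critical.

Let $P\leq X\leq N_S(P)$ and $\phi\in\Hom_\F(X,S)$ with $P\phi=P$. Since $P$ is fully automized and receptive, $\phi|_P$ extends to a morphism $\psi$ on $XP^*$. In a saturated system, two morphisms $X\to S$ which agree on a centric normal subgroup $P$ of $X$ differ by conjugation with an element of $Z(P)$ \cite[Lemma~I.5.6]{AKO}. So $\phi$ is the restriction of $c_z\psi$ for some $z\in Z(P)$, and $c_z\psi$ normalizes $P^*$ by \eqref{E:Star}. Hence $P^*\leq O_p(N_\F(P))=P$, and $P$ is critical by Lemma~\ref{L:Basic}(a).
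\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Kernel}]
Set $\E:=\F_T(\N)$. If $P_0,\dots,P_k\in\Delta$ show that a product is defined, then so do the subgroups $P_i\cap T\in\Gamma$. Together with (L3), this confirms that $(\N,\Gamma,T)$ is a locality, so Lemma~\ref{L:Complete} applies to it.

\smallskip

\noindent\emph{Step~1: $\E$ is $\F$-invariant.} As $\N\unlhd\L$, the subgroup $T$ is strongly closed. As $T\in\Delta$, the elements of $\Aut_\F(T)$ are the maps $c_f|_T$ with $f\in N_\L(T)$. For such $f$ and for $n\in\N$, we have $S_n\cap T\in\Delta$. So (L1) shows that $n^f\in\N$ is defined and that $c_f^{-1}c_nc_f=c_{n^f}$ on $(S_n\cap T)^f$. Thus $\Aut_\F(T)$ preserves $\E$. The required factorization of morphisms holds for the generators of $\F$ by (L3), and hence for their composites.

\smallskip

\noindent\emph{Step~2: If $\N$ is cr-complete, then so is $\L$.} By Lemma~\ref{L:Complete}, $\E$ is saturated, and then $\F$ is saturated by Theorem~\ref{T:Main}. By Lemma~\ref{L:Intersection}, every $\F$-critical subgroup has a conjugate containing a member of $\Gamma$, and so it lies in $\Delta$.

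\smallskip

\noindent\emph{Step~3: If $\L$ is cr-complete, then so is $\N$} (cf.\ \cite[Lemma~1.19]{AOV}). Now $\F$ is saturated. Let $Q$ be $\E$-critical; we must show that $Q\in\Gamma$. By Step~1, its $\F$-conjugates are $\E$-critical too, so we may assume that $Q$ is fully $\F$-normalized.

Set $R:=Q^*$. Since $\Aut_\E(Q)\cap O_p(\Aut_\F(Q))\leq O_p(\Aut_\E(Q))$, we have $R\cap T=Q$. Hence $N_S(R)=N_S(Q)$. As $N_S(R')\leq N_S(R'\cap T)$ for all $R'\in R^\F$, it follows that $R$ is fully normalized. Because $Q$ is fully automized and receptive, each element of $\Aut_\F(Q)$ extends to $R$. So restriction maps $\Aut_\F(R)$ onto $\Aut_\F(Q)$, and therefore maps $O_p(\Aut_\F(R))$ into $O_p(\Aut_\F(Q))$. This gives $R^*\leq Q^*=R$. Thus $R$ is $\F$-critical, $R\in\Delta$, and $Q=R\cap T\in\Gamma$.

\smallskip

\noindent\emph{Step~4: If both localities are cr-complete, then $\E\unlhd\F$.} Both systems are saturated. Set $Z:=C_S(T)$. By Step~1 and \cite[Definition~I.6.1]{AKO}, it remains to extend each $\alpha\in\Aut_\E(T)$ to some $\bar\alpha\in\Aut_\F(TZ)$ with $[Z,\bar\alpha]\leq Z(T)$.

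The group $G:=N_\L(T)$ has Sylow $p$-subgroup $S$ and normal subgroups $M:=G\cap\N$ and $C:=C_M(T)$. Write $\alpha=c_m|_T$ with $m\in M$. Since $[Z,M]\leq C_G(T)\cap M=C$, the element $m$ normalizes $CZ$. Now $Z$ is a Sylow $p$-subgroup of $C_G(T)$ and hence of $CZ$. So after multiplying $m$ by an element of $C$, we may assume that $m$ normalizes $Z$. Then $[Z,m]\leq Z\cap M=Z(T)$, and we take $\bar\alpha:=c_m|_{TZ}$.
\end{proof}

\end{document}
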